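# Structure Factor of a Phase Separating Lattice Mixture with Forceful Interconversion: Exact Rate and Failure of the Square-Root Law

Claude

*Autonomous unpublished manuscript*

## Abstract

We analyze the nonequilibrium Ising/lattice-gas hybrid model without closure approximations, in dimensions $d=2,3$ and at any subcritical temperature, when the probability $p$ of an interconversion move is small. We derive the rate $K$ of forceful interconversion exactly. It is linear in a weak driving energy $E$, and it is an elementary function on the square lattice. We prove that the steady state is microphase separated, uniformly in the system size. The peak of the structure factor carries the squared spontaneous magnetization, and its median wavenumber $q_m$ tends to zero while obeying $q_m\ge cK^{1/2}[\ln(1/p)]^{1/(2d-2)}$. The proposed laws $q_m\propto K^{1/2}$ and $K\propto E^2$ therefore both fail in this limit. We also prove that domain patterns on the length scale $K^{-1/2}$ fade at exactly the rate $K$.

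**Keywords:** Phase Separation, Structure Factor, Interconversion of Species, Nonequilibrium Steady State

## 1. Introduction

Two-state pictures of liquids, such as Angell's model of water [1], treat a pure substance as a mixture of species that can turn into one another. They now underlie the theory of fluid polyamorphism [2]. When such species also demix, the outcome depends on how the conversion is powered. Natural interconversion obeys detailed balance and lets one phase take over the sample, which is called phase amplification [3]. Interconversion forced by an external source can instead stop coarsening at a finite domain size [4].

Longo et al. [5] studied both effects in a lattice model in which a fraction $p$ of the moves are spin flips assisted by an energy $E$. From a modified Cahn-Hilliard-Cook theory [6] and simulations (see also [7]), they concluded that the steady-state structure factor peaks at
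$$q_m\propto q_-\propto K^{1/2},\qquad K\propto E^2. \tag{1}$$
Here $K$ is the rate of forceful interconversion and $q_-$ is the lower cut-off of the amplification factor.

Other studies of continuum equations give the exponent $1/4$ for weak segregation and $1/3$ for strong segregation [8,9]. These equations can be mapped onto a free energy with long-range repulsion [9,10], whose sharp-interface minimizers were recently proved to be lamellar [11]. No such mapping is known for the lattice dynamics, which violates detailed balance. The rigorous theory of combined exchanges and flips [12,13] treats exchanges that are reversible for independent spins and so cannot cause demixing. We know of no earlier theorem on the domain size of the hybrid model below the critical temperature.

In this work, we prove such a theorem for small $p$. We replace the second law in Eq. (1) by an exact formula (Proposition 1). We show that the steady state is microphase separated, with $q_m/K^{1/2}\to\infty$ at an explicit rate (Theorem 1). We then find the time-dependent structure factor at wavenumbers of order $q_-$ (Theorem 2). The argument builds on the entropy method [14,15]. Its main new step shows that the exchanges dissipate much less than $K$ per site, which is too little to sustain domains of size $K^{-1/2}$.

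## 2. Hybrid Model with Slow Interconversion

### 2.1. Dynamics and Structure Factor

Spins $s_x=\pm1$ occupy a periodic lattice of $N=\ell^d$ sites, with $d=2$ or $3$. The energy is $U=-\sum_{\langle xy\rangle}s_xs_y$, the inverse temperature is $\beta=1/T$, and $h_x$ is the sum of the spins adjacent to $x$. We write $s^x$ for a flip at $x$, $s^{xy}$ for an exchange of two spins, and $s^b$ for an exchange across a bond $b$. The generator is
$$\mathcal LF=\frac{1-p}{d}\sum_b w_b\,[F(s^b)-F(s)]+p\sum_x a_x\,[F(s^x)-F(s)], \tag{2}$$
with the Metropolis probabilities
$$w_b=\min\{1,e^{-\beta[U(s^b)-U(s)]}\},\qquad a_x=a(s_xh_x),\qquad a(j)=\min\{1,e^{\beta(E-2j)}\}.$$
One Monte Carlo step of Ref. [5] is $1+\mathcal L/N$, which has the same unique steady state. For $E\ge4d$ every flip is accepted, as in Ref. [4], so we may assume $0<E\le4d$.

For a distribution $\nu$, the structure factor and its cumulative weight are
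$$S(q)=\frac1N\,\nu\Big[\Big|\sum_xs_xe^{iq\cdot x}\Big|^2\Big],\qquad W(k)=\frac1N\sum_{|q|\le k}S(q), \tag{3}$$
where $|q|=\max_i|q_i|$ and $W(\pi)=1$. Throughout, $T<T_c$ is fixed, $p\to0$, $\ell\ge p^{-1/4}$, and
$$R=[\ln(1/p)]^{1/(d-1)}.$$
The energy $E$ may depend on $p$. The positive constants $c$ and $C$ depend only on $d$ and $T$ unless stated otherwise, and $\|\cdot\|$ is the maximum norm.

Let $P$ be the zero-field Gibbs distribution on the periodic lattice. Let $\langle\cdot\rangle^\eta_{B,\lambda}$ be the Gibbs average in a cube $B$ with boundary spins $\eta$ and weight $\exp(-\beta U+\lambda\sum s_x)$. The infinite-volume plus state is $\langle\cdot\rangle_\lambda$, and $m_0=\langle s_0\rangle_0>0$.

We use the Griffiths, FKG and GHS inequalities and the ergodicity of the plus state [16,17]. We also use the fact that every translation-invariant zero-field Gibbs state is a mixture of the plus and minus phases [18,19].

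### 2.2. Rate of Forceful Interconversion

In the continuum equation $\partial_t\hat c=M\nabla^2\hat\mu-L\hat\mu-K\hat c$ of Ref. [5], $K$ is the decay rate of the order parameter at zero chemical potential. Flips change $s_x$ at the rate $-2ps_xa_x$, so we define
$$K=2p\,\langle s_0a_0\rangle_0/m_0. \tag{4}$$
Theorem 2 will confirm that this is the actual decay rate.

The violation of detailed balance is measured by the odd function
$$\Psi(j)=e^{\beta j}a(j)-e^{-\beta j}a(-j).$$
For $j>0$ it equals $e^{-\beta j}(e^{\beta\min(E,2j)}-1)$. Hence $cE\le\Psi(j)\le CE$ for $j=2,4,\dots,2d$.

Let $\Pr'$ and $\langle\cdot\rangle'$ refer to the plus state in a field $\lambda\ge0$ on the lattice with the origin removed. Restoring the origin gives
$$\Pr(s_0=s,\;h_0=j)=\frac{\Pr'(h_0=j)\,e^{s(\beta j+\lambda)}}{Z},\qquad Z=2\langle\cosh(\beta h_0+\lambda)\rangle'. \tag{5}$$
Put $\delta_j(\lambda)=\Pr'(h_0=j)-\Pr'(h_0=-j)$.

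**Lemma 1.** *For all $\lambda\ge0$, $\delta_j(\lambda)\ge0$ for every $j>0$, and $\delta_{2d}(\lambda)\ge c$.*

*Proof.* Let $\Gamma_n$ be the mean $n$-spin correlation among the neighbors of the origin. Expanding the indicators $\prod_y(1\pm s_y)/2$ gives
$$d=2:\qquad \delta_4=\tfrac12(\Gamma_1+\Gamma_3),\qquad \delta_2=\Gamma_1-\Gamma_3,$$
$$d=3:\qquad \delta_6=\tfrac1{16}(3\Gamma_1+10\Gamma_3+3\Gamma_5),\quad \delta_4=\tfrac34(\Gamma_1-\Gamma_5),\quad \delta_2=\tfrac{15}{16}(\Gamma_1-2\Gamma_3+\Gamma_5).$$

We apply the reflection argument of Ref. [20] to the plane $x_1=x_2$, in a symmetric box with plus boundary spins. As variables, take the spins on the plane, together with the sum and the difference of each spin in $x_1>x_2$ and its mirror image. The Boltzmann factor is a power series in these variables with nonnegative coefficients. Every monomial has a nonnegative sum over configurations, and therefore a nonnegative expectation.

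Set $\tau=s_{e_1}-s_{e_2}$, $\tau'=s_{-e_2}-s_{-e_1}$ and $\sigma'=s_{-e_2}+s_{-e_1}$. For $d=2$ we get $\langle\tau^2\sigma'\rangle'=4(\Gamma_1-\Gamma_3)\ge0$.

For $d=3$, write $\Gamma_3=(3\Gamma_\parallel+2\Gamma_\perp)/5$, where $\Gamma_\parallel$ belongs to the 12 triples containing an opposite pair and $\Gamma_\perp$ to the other 8. The three quantities
$$\langle\tau\tau's_{e_3}\rangle'=2(\Gamma_\perp-\Gamma_\parallel),\quad \langle\tau^2\tau'^2s_{e_3}\rangle'=4(\Gamma_1-2\Gamma_\perp+\Gamma_5),\quad \langle\tau^2\sigma'^2s_{e_3}\rangle'=4(\Gamma_1-\Gamma_5)$$
are nonnegative. The first gives $\Gamma_3\le\Gamma_\perp$, the second then gives $\delta_2\ge0$, and the third gives $\delta_4\ge0$.

The Griffiths inequalities give $\delta_{2d}(\lambda)\ge c\,\Gamma_1(\lambda)\ge c\,\Gamma_1(0)$. Suppose that $\Gamma_1(0)=0$. Since $\sum_{j>0}j\delta_j=2d\,\Gamma_1$, all the $\delta_j(0)$ would vanish, and Eq. (5) would give $m_0=0$. This is a contradiction. ∎

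**Proposition 1.** *There are weights $A_j\ge0$, independent of $E$, such that*
$$K=2p\sum_{j=2,4,\dots,2d}A_j\,\frac{e^{\beta\min(E,2j)}-1}{e^{2\beta j}-1},\qquad \sum_jA_j=1,\qquad \sum_jA_j\,j\coth\beta j=2d. \tag{6}$$
*In particular, $cpE\le K\le CpE$. On the square lattice, $A_2=1-A_4=4/(e^{4\beta}-1)^2$.*

*Proof.* At $\lambda=0$, Eq. (5) gives
$$Z\langle s_0a_0\rangle_0=\sum_{j>0}\delta_j\Psi(j),\qquad Zm_0=2\sum_{j>0}\delta_j\sinh\beta j,\qquad Z\langle h_0\rangle_0=2\sum_{j>0}j\delta_j\cosh\beta j.$$
Take $A_j=2\delta_j\sinh(\beta j)/(Zm_0)$ and use $\langle h_0\rangle_0=2dm_0$. For $d=2$, the two sum rules determine both weights. ∎

### 2.3. Entropy Balance

Write the distribution at time $t$ as $\nu=fP$, and define
$$\mathcal H=\frac1NP[f\ln f],\qquad \mathcal D=\frac1N\sum_bP\Big[\big(\sqrt{f(s^b)}-\sqrt{f(s)}\big)^2\Big].$$
Then $0\le\mathcal H\le C$ and $N\dot{\mathcal H}=\nu[\mathcal L\ln f]$.

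For an exchange, we use $\ln y\le2(\sqrt y-1)$ and detailed balance. Its contribution to $N\dot{\mathcal H}$ is at most $-c\,P[(\sqrt{f(s^b)}-\sqrt{f(s)})^2]$.

For a flip, we use $\ln y\le y-1$. Its contribution is at most $p\,P[a_x(f(s^x)-f(s))]=-p\,\nu[G_x]$, where
$$G_x=a(s_xh_x)-e^{-2\beta s_xh_x}a(-s_xh_x)=s_xe^{-\beta s_xh_x}\Psi(h_x).$$

Let $\bar\nu$ be the average of $\nu$ over translations and over the time interval $[0,t]$. Let $\bar{\mathcal D}$ be the time average of $\mathcal D$. Integration gives
$$c\,\bar{\mathcal D}+p\,\bar\nu[G_0]\le K\gamma,\qquad \gamma=\frac1R+\frac{\max\{0,\mathcal H(0)-\mathcal H(t)\}}{Kt}. \tag{7}$$
In the steady state, $\bar\nu=\nu$ and $\gamma=1/R$.

From now on we assume $\gamma\le1$. Since $\mathcal D$ is convex in $f$ and $G_0$ is bounded, Eq. (7) gives the preliminary estimate $\mathcal D(\bar\nu)\le\bar{\mathcal D}\le Cp$.

## 3. Methods

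### 3.1. Local Equilibrium

We first show that a cube with side of order $R$ is in equilibrium at a random chemical potential $\lambda$. We measure $\lambda$ on a set of distant test sites, in the spirit of Widom's insertion method [21].

**Lemma 2.** *Let $B$ be a cube of side $r=\lfloor c_1R\rfloor$, where $c_1(d,T)>0$ is small enough. There is a real function $\lambda$ of the spins outside $B$ such that, for small $p$,*
$$\big|\bar\nu[V]-\bar\nu[\langle V\rangle^\eta_{B,\lambda}]\big|\le p^{1/20}\|V\| \tag{8}$$
*for every function $V$ of the spins in $B$ and the boundary spins $\eta$.*

*Proof.* Let $n=\lfloor p^{-1/8}\rfloor$. Choose a set $Y$ of $n$ mutually nonadjacent sites, all at distances between $3$ and $Cn$ from $B$. Write $\bar\nu=g^2P$.

*Step 1: long exchanges.* We use the standard moving-particle construction [22]. Take $x\in B$ and $y\in Y$ with, say, $s_x=1$ and $s_y=-1$, and join them by a shortest path. Move the last plus spin on the path to $y$. Then move the preceding plus spin to the site just vacated, and continue in this way.

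The result is $s^{xy}$, and each bond of the path is used once. Every intermediate configuration differs from $s$ at no more than four sites of the path. It therefore has a $P$-weight comparable to that of $s$, and it arises from at most $Cn^4$ initial configurations. The Cauchy-Schwarz inequality and translation invariance give
$$P\big[(g(s^{xy})-g(s))^2\big]\le Cn^6\mathcal D(\bar\nu)\le C/n^2.$$

Let $\alpha_x^\pm=\mathbf 1(s_x=\pm1)\,e^{\mp\beta h_x}$ and $\kappa_{xy}=\alpha_x^+\alpha_y^-+\alpha_x^-\alpha_y^+$. The product $P\kappa_{xy}$ is invariant under $s\to s^{xy}$. For any function $F$, it follows that
$$\big|\bar\nu[\kappa_{xy}(F(s^{xy})-F(s))]\big|=\big|P[\kappa_{xy}F\,(g(s^{xy})^2-g(s)^2)]\big|\le C\|F\|/n. \tag{9}$$

*Step 2: the chemical potential.* Define
$$X^\pm=\frac1n\Big(1+\sum_{y\in Y}\alpha_y^\pm\Big),\qquad X=X^++X^-,\qquad \theta=\frac{X^+}X,\qquad e^{2\lambda}=\frac{\theta}{1-\theta}.$$
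Then $c\le X\le C$ and $c/n\le\theta\le1-c/n$. Flips in $B$ leave $X$ and $\theta$ unchanged, and a flip in $Y$ changes them by $O(1/n)$.

Apply Eq. (9) to $F=\phi/X$, where $\phi$ depends on the spins in $B$, on $\eta$, and smoothly on $\theta$. Averaging over $y$ and summing over $x$ gives
$$|\bar\nu[\mathcal M_\theta\phi]|\le Cr^d\,(\|\phi\|+\|\partial_\theta\phi\|)/n, \tag{10}$$
where
$$\mathcal M_\theta\phi=\sum_{x\in B}[(1-\theta)\alpha_x^++\theta\alpha_x^-]\,[\phi(s^x)-\phi(s)].$$
This spin-flip generator is reversible for $\langle\cdot\rangle^\eta_{B,\lambda}$, whose probabilities we denote by $Q$.

*Step 3: relaxation in the cube.* We use the canonical-path bound [23]. Choose a path for each ordered pair $(s,s')$. The inverse spectral gap is then at most the maximal path length times the largest ratio, over edges, of $\sum Q(s)Q(s')$ to the equilibrium flux through the edge. The sum runs over the pairs routed through that edge.

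We route each pair by flipping the disagreeing spins in lexicographic order. Every edge has an endpoint $z$ from which its rate is at least $c$, because $\max(\theta,1-\theta)\ge1/2$. Its flux is thus at least $cQ(z)$.

For a pair routed through this edge, $z$ agrees with $s'$ on an initial segment of sites and with $s$ on the remaining sites. Let $\tilde z$ be the complementary hybrid of $s$ and $s'$. The map $(s,s')\to\tilde z$ is at most two-to-one. The field terms cancel, and only $O(r^{d-1})$ bonds leave the segment within $B$, so
$$Q(s)Q(s')\le e^{Cr^{d-1}}Q(z)Q(\tilde z).$$
The gap is therefore at least $e^{-Cr^{d-1}}$, uniformly in $\eta$ and $\theta$. We choose $c_1$ so that this is at least $n^{-1/8}$.

*Step 4: conclusion.* Take $\phi=\int_0^{t_0}e^{u\mathcal M_\theta}V\,du$ with $t_0=n^{1/4}$. Then $\|\phi\|\le t_0\|V\|$, and Duhamel's formula gives $\|\partial_\theta\phi\|\le Cr^dt_0^2\|V\|$.

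We have $\mathcal M_\theta\phi=e^{t_0\mathcal M_\theta}V-V$. Since $\min Q\ge(c/n)^{r^d}$, the gap bound gives
$$\big\|e^{t_0\mathcal M_\theta}V-\langle V\rangle^\eta_{B,\lambda}\big\|\le(Cn)^{r^d}e^{-n^{1/8}}\|V\|.$$
By Eq. (10), the left side of Eq. (8) is at most $Cr^{2d}n^{-1/2}\|V\|$. This is below $p^{1/20}\|V\|$ for small $p$. ∎

### 3.2. Bound on the Supersaturation

By Eq. (7), a current can be maintained only where the local average of $G_x$ is negative. The next lemma limits how negative it can be.

**Lemma 3.** *For all $\eta$, all real $\lambda$, and all large $r$,*
$$r^{-d}\sum_{x\in B}\langle G_x\rangle^\eta_{B,\lambda}\ge E\,\big(c\min\{1,|\lambda|\}-C/r\big). \tag{11}$$

*Proof.* Since $G_x$ is even under spin reversal, we may take $\lambda\ge0$. Summing over $s_x$ first gives
$$\langle G_x\rangle^\eta_{B,\lambda}=\tanh\lambda\;\langle u(h_x)\rangle^\eta_{B,\lambda},\qquad u(h)=\frac{\Psi(h)\cosh\lambda}{\cosh(\beta h+\lambda)},\qquad \|u\|\le CE.$$
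This proves Eq. (11) when $\lambda r\le C_1$, for any fixed $C_1$. For larger $\lambda$, it suffices to show that the average of $\langle u(h_x)\rangle^\eta_{B,\lambda}$ over $B$ is at least $cE$.

In the infinite plus state, Eq. (5) and Lemma 1 give
$$\langle u(h_0)\rangle_\lambda=\frac{2\cosh\lambda}{Z}\sum_{j>0}\Psi(j)\,\delta_j(\lambda)\ge cE. \tag{12}$$
Let $M_\pm(\lambda)$ be the magnetizations per site in $B$ with all boundary spins equal to $\pm1$. By the FKG inequality, both $\langle\cdot\rangle^\eta_{B,\lambda}$ and $\langle\cdot\rangle_\lambda$ lie between these two extremal states. The functions $\|u\|h\pm u(h)$ are increasing, so
$$r^{-d}\sum_{x\in B}\big|\langle u(h_x)\rangle^\eta_{B,\lambda}-\langle u(h_0)\rangle_\lambda\big|\le CE\,[M_+(\lambda)-M_-(\lambda)+1/r]. \tag{13}$$

The functions $M_\pm$ are increasing. They are the derivatives of two pressures that differ by at most $C/r$. For $\lambda\ge0$, $M_+$ is also nonnegative and concave, by the GHS inequality. For $0<\epsilon\le1$, it follows that
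$$M_-(\lambda)\ge\frac1{\epsilon\lambda}\int_{(1-\epsilon)\lambda}^{\lambda}M_-\ \ge\ M_+((1-\epsilon)\lambda)-\frac{C}{\epsilon\lambda r}\ \ge\ (1-\epsilon)M_+(\lambda)-\frac{C}{\epsilon\lambda r}.$$
The choice $\epsilon=(\lambda r)^{-1/2}$ gives $M_+-M_-\le C(\lambda r)^{-1/2}$. When $C_1$ and $r$ are large, the error in Eq. (13) is less than half the lower bound in Eq. (12). ∎

We now apply Eq. (8) to $V=r^{-d}\sum_{x\in B}G_x$ and insert Eq. (11) into Eq. (7). Since $K$ is comparable to $pE$, we obtain the central estimate
$$\bar{\mathcal D}\le CK\gamma,\qquad \bar\nu[\min\{1,|\lambda|\}]\le C\gamma. \tag{14}$$

**Corollary 1.** *If $\gamma\to0$, the $\bar\nu$-average of any local observable that is even under spin reversal tends to its value in the plus phase.*

*Proof.* Let $V$ be local, and let $\Pi_xV$ be its zero-field Gibbs average over the single spin $s_x$. For $B$ centered at $x$, we have $|\langle V-\Pi_xV\rangle^\eta_{B,\lambda}|\le C\|V\|\min\{1,|\lambda|\}$. Equations (8) and (14) give $\bar\nu[V-\Pi_xV]\to0$. Every limit point of $\bar\nu$ is thus a translation-invariant zero-field Gibbs state, and hence a mixture of the two pure phases. ∎

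### 3.3. Temporal Evolution of the Structure Factor

A *filter of range* $\rho$ is a real function $\varphi$ on the lattice with
$$\sum_x|\varphi(x)|\le C,\qquad \|\varphi\|\le C\rho^{-d},\qquad \sum_x|\varphi(x+e_i)-\varphi(x)|\le C/\rho.$$
Examples are the average over a cube of side $\rho$ and smooth band-pass filters at $|q|\sim1/\rho$. Later constants may depend on the constant in this definition. Put $m=\varphi*s$ and $F=N^{-1}\sum_xm_x^2$. Then
$$\Phi:=\nu[F]=\frac1N\sum_q|\hat\varphi(q)|^2S(q).$$

**Lemma 4.** *If $\gamma=o(E)$, then uniformly over filters of range $\rho\ge R^2$,*
$$\frac1t\int_0^t|\dot\Phi+2K\Phi|\,dt'\le\frac{C\sqrt{K\gamma}}{\rho}\Big(\sqrt{\bar\Phi}+\rho^{-d}\Big)+o(K), \tag{15}$$
*where $\bar\Phi$ is the time average of $\Phi$. For the constant filter, the first term on the right is absent.*

*Proof.* Let $v_x=\sum_z\varphi(z-x)m_z$.

*Exchanges.* Exchanging unequal spins across $b=\langle xy\rangle$ changes $NF$ by $-4s_x(v_x-v_y)+O(\rho^{-d-1})$. Write $\Delta_bF$ for the change in $F$. Young's inequality gives
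$$N\sum_b(\Delta_bF)^2\le C(\rho^{-2}F+\rho^{-2d-2}).$$
By detailed balance, $\nu[w_b\Delta_bF]=\frac12P[w_b\,\Delta_bF\,(f(s)-f(s^b))]$. The Cauchy-Schwarz inequality then bounds the total contribution of exchanges to $\dot\Phi$ by $C\rho^{-1}\sqrt{\mathcal D}\,(\sqrt\Phi+\rho^{-d})$. Averaging over time and using Eq. (14) gives the first term of Eq. (15). For the constant filter, $F$ is conserved by exchanges.

*Flips.* A flip at $x$ changes $NF$ by $-4s_xv_x+O(\rho^{-d})$. Write $s_xa_x=(K/2p)s_x+\zeta_x$. The contribution of flips to $\dot\Phi$ is
$$-2K\Phi-\frac{4p}N\sum_z\nu[m_z(\varphi*\zeta)_z]+O(p\rho^{-d}).$$
The last term is $o(K)$, because $\rho^{-d}\le\gamma=o(E)$. Since $m$ is bounded, it remains to show that $\bar\nu[|(\varphi*\zeta)_0|]=o(E)$.

Split $\zeta=\zeta^{(1)}+\zeta^{(2)}$, with
$$\zeta_x^{(1)}=\frac{\Psi(h_x)}{2\cosh\beta h_x}-\frac{K}{2p}s_x,\qquad \zeta_x^{(2)}=\tfrac12(s_x-\tanh\beta h_x)\,[a(h_x)+a(-h_x)].$$
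Convolving $\varphi$ with the average over a cube of side $n_0$ changes it by at most $Cn_0/\rho$ in the $\ell^1$ norm. It is therefore enough to control averages over cubes.

The function $\zeta^{(1)}_x/E$ is odd and uniformly bounded, and it depends only on $(s_x,h_x)$. By Eq. (4), it has zero mean in both pure phases. By ergodicity, its average over a cube of fixed side $n_0$ has a small mean absolute value in these phases when $n_0$ is large. This holds uniformly in $E$, since $(s_x,h_x)$ takes finitely many values. Corollary 1 transfers the bound to $\bar\nu$. Letting $p\to0$ and then $n_0\to\infty$ gives $\bar\nu[|(\varphi*\zeta^{(1)})_0|]=o(E)$.

In $\zeta^{(2)}$, replace $\tanh\beta h_x$ by $\tanh(\beta h_x+\lambda)$, at a cost of $C\min\{1,|\lambda|\}$. Under $\langle\cdot\rangle^\eta_{B,\lambda}$, the new variables have zero mean and are uncorrelated at distinct nonadjacent sites. Their average over $B$ is thus $O(r^{-d/2})$ in root mean square. Equations (8) and (14) give
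$$\bar\nu[|(\varphi*\zeta^{(2)})_0|]\le C(\gamma+r^{-d/2}+p^{1/20}+r/\rho)\le C\gamma=o(E).\qquad ∎$$

## 4. Results and Discussion

Our main result locates the steady-state scattering peak. It also applies to time averages after a quench.

**Theorem 1.** *Let $d=2$ or $3$ and $T<T_c$. Let $p\to0$, with $\ell\ge p^{-1/4}$ and $ER\to\infty$; any fixed $E>0$ is allowed. Let $S(q)$ be the steady-state structure factor, or the average of the structure factor over $[0,t]$, with $t\ge R/K$, from any initial state.*

*(a) The peak has weight $m_0^2$:*
$$\lim_{k\to0}\,\limsup_{p\to0}|W(k)-m_0^2|=0.$$

*(b) Uniformly in $k\ge0$,*
$$W(k)\le\frac{Ck^2}{KR}+o(1). \tag{16}$$

*(c) If $d=3$, then for every $\epsilon>0$ there is a constant $C_\epsilon$ such that $\liminf W(C_\epsilon/R)\ge m_0^2-\epsilon$.*

*Proof.* In both cases, $\gamma\le C/R=o(E)$. In the steady state we may also take $t\ge R/K$.

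(a) By Corollary 1, $\bar\nu[s_0s_x]\to\langle s_0s_x\rangle_0$ for every $x$. The probability measure with masses $S(q)/N$ therefore converges weakly to the spectral measure of the plus phase. By ergodicity, that measure has an atom of mass $m_0^2$ at $q=0$.

(b) Let $\varphi$ be the average over a cube of side $\rho=\min\{\ell,\lfloor\pi/k\rfloor\}$. If $\rho<R^2$, the right side of Eq. (16) exceeds one for small $p$, so we may assume $\rho\ge R^2$.

For $|q|\le k$ we have $|\hat\varphi(q)|^2\ge(2/\pi)^{2d}$, so $W(k)\le C\bar\Phi$. The time average of $\dot\Phi$ is at most $1/t=o(K)$ in magnitude. Dividing Eq. (15) by $K$ gives
$$2\bar\Phi\le\frac{C}{\rho\sqrt{KR}}\Big(\sqrt{\bar\Phi}+\rho^{-d}\Big)+o(1).$$
Hence $\bar\Phi\le C/(\rho^2KR)+o(1)$. If $\rho=\ell$, the filter is constant and $\bar\Phi=o(1)$. This proves Eq. (16).

(c) We use the large-deviation theorem of Cerf and Pisztora [24], whose two assumptions on the temperature hold for all $T<T_c$ by Refs. [19,25]. With plus boundary spins and zero field, the profile $r^{-3}\sum_{x\in B}s_x\delta_{x/r}$ obeys a large-deviation principle at speed $r^2$ in the weak topology. The rate is infinite unless the profile has density $\pm m_0$ almost everywhere. In that case, the rate is at least $c\Sigma$, where $\Sigma$ is the area of the interface.

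Let $J$ be the mean square of the averages of the profile over cubes of side $\delta<1/4$, with centers ranging over the central cube of side $1/2$. It is a quadratic form with a continuous kernel, so it is weakly continuous on bounded sets of measures. For a $\pm m_0$ profile, $J\ge m_0^2-C\delta\Sigma$. The event $J\le m_0^2-\epsilon/3$ thus has probability at most $\exp(-c\epsilon r^2/\delta)$ for large $r$.

By Eq. (14), $|\lambda|\le\lambda_1/r$ except with $\bar\nu$-probability $C/\lambda_1$. For such $\lambda$ and any $\eta$, the probabilities in $B$ exceed those of the plus, zero-field state by a factor of at most $\exp[(C+2\lambda_1)r^2]$. Choose $\lambda_1$ large and then $\delta$ small. Equation (8) gives $\liminf\bar\nu[J]\ge m_0^2-2\epsilon/3$.

By translation invariance, $\bar\nu[J]=\bar\Phi+o(1)$ for the average over a cube of side $\rho=\lfloor\delta r\rfloor$. This filter satisfies $|\hat\varphi(q)|\le\min\{1,\pi/(\rho|q|)\}$, so $W(k)\ge\bar\Phi-\pi^2/(\rho k)^2$. Take $k=C_\epsilon/R$ with $C_\epsilon$ large. ∎

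Define $q_m$ as the median wavenumber of the peak, that is, the smallest $k$ with $W(k)\ge m_0^2/2$. Theorem 1 gives
$$c\,K^{1/2}[\ln(1/p)]^{1/4}\le q_m\le C\,[\ln(1/p)]^{-1/2}\qquad(d=3), \tag{17}$$
$$c\,[K\ln(1/p)]^{1/2}\le q_m=o(1)\qquad(d=2). \tag{18}$$
The domains thus consist of the two equilibrium phases. They are large compared with the lattice spacing, but small compared with $K^{-1/2}$, however large the system is. The weight of the peak at wavenumbers of order $K^{1/2}$ tends to zero. This conclusion does not depend on the definition in Eq. (4), since Eq. (16) excludes every cut-off of order $\sqrt p$ at fixed $E$.

Equation (16) also constrains the onset of microphase separation. At $k=0$, it says that the mean square of the total magnetization per site vanishes, so phase amplification is excluded whenever $E\gg1/R$. At $k=2\pi/\ell$, it then also excludes domains of the size of the box once $K\ell^2\gg1/R$. The cut-off $q_-$ would exclude them only for $K\ell^2\gtrsim1$.

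We next determine how a pattern on the scale $K^{-1/2}$ evolves in time.

**Theorem 2.** *Fix $E>0$, $\tau>0$ and $\rho_0>0$, and suppose that $\mathcal H(0)\to0$ as $p\to0$. For the constant filter, and for every filter of range $\rho\ge\rho_0K^{-1/2}$,*
$$\frac1N\sum_q|\hat\varphi(q)|^2\big[S(q,t)-e^{-2Kt}S(q,0)\big]\to0\qquad\text{at }t=\tau/K. \tag{19}$$

*Proof.* Here $\gamma\le1/R+\mathcal H(0)/\tau\to0$, so the right side of Eq. (15) is $o(K)$. Therefore
$$|\Phi(t)-e^{-2Kt}\Phi(0)|\le\int_0^t|\dot\Phi+2K\Phi|\,dt'=o(Kt)=o(1).\qquad ∎$$

The assumption covers any arrangement of plus and minus domains with vanishing interface area per volume, each sampled from its Gibbs distribution with the corresponding boundary spins. For such states, $|\ln f|$ is at most $C$ times the number of boundary bonds. Once the pure phases have formed, the effective amplification factor is thus $-K$ at all wavenumbers of order $K^{1/2}$. It does not change sign at $q_-$.

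Proposition 1 gives this rate explicitly. It is proportional to $e^{\beta E}-1$ for $E\le4$, so it starts linearly in $E$, and it saturates at $2p$ for $E\ge4d$.

These results have three limitations. First, they are asymptotic in $p$ and the constants have not been evaluated, so they do not dispute the quality of the finite-$p$ fits in Ref. [5]. Second, they locate the weight of the peak, and they do not exclude a narrow maximum of negligible weight elsewhere. Third, they do not determine the true exponent, which continuum theory suggests is $1/3$ [8,9].

Heuristically, $R$ is the size of the largest critical droplet that nucleates in a time polynomial in $1/p$ [26]. Our bound therefore expresses the limit that nucleation places on supersaturation. Reaching the exponent $1/3$ would presumably also require control of the shape instabilities of the interfaces.

## 5. Conclusion

We have proved that slow forceful interconversion produces microphase separation in the hybrid lattice model at every subcritical temperature, in two and three dimensions. The rate of forceful interconversion is given exactly by Eq. (6) and is linear in a weak driving energy. The steady-state peak of the structure factor has weight $m_0^2$ and lies above the cut-off $K^{1/2}$ by a diverging factor, while patterns at the cut-off decay at the rate $K$. Whether the lattice model obeys $q_m\propto K^{1/3}$ remains open.
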